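# ZARISKI DENSITY OF MONODROMY GROUPS VIA A FOURTH MOMENT ESTIMATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Xu determined the connected algebraic monodromy groups on the eigenspaces of the middle cohomology of cyclic covers of $\mathbb P^n$ branched along hyperplanes in general position. We give a short proof of this theorem which treats the symplectic, orthogonal and unitary cases together. It uses no vanishing cycles and does not assume the density theorems for cyclic covers of $\mathbb P^1$. The main step bounds the invariants in a fourth tensor power by a dimension count on configurations of four points in $\mathbb P^n$.

## 1. Introduction

The fundamental group of the base of a topologically locally trivial family of projective varieties acts on the cohomology of a fiber. Let $Mon$ be the Zariski closure of the image, and $Mon^0$ its identity component. This group respects the cup product and the automorphisms of the family, and one would like to know when it is as large as these constraints allow.

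For cyclic covers of $\mathbb P^n$ branched along hyperplanes in general position, this question was settled by Xu [11, Theorem 2.1]. We give a simpler proof of the full result, which is stated below as Theorem 2.1. Its case of double covers reads as follows.

**Theorem 1.1** (Xu). *Let $m\ge n+3$ be even. Consider the universal family of double covers $X$ of $\mathbb P^n$ branched along $m$ hyperplanes in general position. On the anti-invariant part of $H^n(X,\mathbb R)$, the group $Mon^0$ is the symplectic group of the cup product if $n$ is odd, and its special orthogonal group if $n$ is even.*

For $n=1$, Theorem 2.1 goes back to A'Campo [1] and Rohde [8]. Calabi–Yau cases were proved by Gerkmann, Sheng, van Straten and Zuo [4] and by Sheng, Xu and Zuo [9]. The general proof in [11] combines four things: the results for $n=1$, Pham's Picard–Lefschetz formula, extensions of the density criteria of Deligne and Carlson–Toledo, and a classification of the groups between $SL(W)$ and $SL(\wedge^nW)$.

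Later, Castor, Deng, Kerr and Pearlstein [2] gave a short argument by nodal degenerations for double covers with $m=2n+2$. Xia and Xu [10] determined the finer mod-$\ell$ and $\ell$-adic images for double covers, again using a Picard–Lefschetz formula and hyperelliptic monodromy.

We use none of these monodromy results or tools. Besides basic sheaf cohomology, we need two theorems of Deligne valid for every smooth projective family: the theorem of the fixed part and the semisimplicity theorem. The latter is also used in [11]. The single case $m=4$ is the Legendre family.

**Strategy of the proof:** Let $V$ be the eigenspace and $\Gamma$ the monodromy group. We show that the *fourth moment*
$$M=\dim\,(V\otimes V\otimes V^*\otimes V^*)^\Gamma$$
is at most $2$ in the unitary case and at most $3$ otherwise. The Lie algebra of the expected group is then an irreducible $\Gamma$-module, so $Mon^0$ is trivial or is the whole group. The indefiniteness of the intersection form excludes the first possibility.

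To bound $M$, we view an invariant as a cohomology class on the space of $m$ linear forms together with four points of $\mathbb P^n$, and we project this space to the four points. The linear forms vary independently, so each fiber is an $m$-th power. The Künneth formula therefore multiplies any range of vanishing by $m$, and only the configurations made of two double points survive.

The dichotomy above is Larsen's alternative. Larsen [7] and Katz [5, 6] determine monodromy groups over finite fields by computing moments, summing first over the parameters. Our estimate is a topological version of their method. Katz's general moment theorems use spaces of functions that take independent values at any four points. Linear forms do not have this property, and the point of this paper is that the $m$-th power makes up for it.

**Organisation of the paper:** Section 2 states the theorem and reproves the little that we need about two constructions taken from [4, 9, 11]. Section 3 proves the moment estimate. Section 4 deduces the theorem.

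**Notation:**

- $\mu_r$ is the group of $r$-th roots of unity, and $\zeta=e^{2\pi\sqrt{-1}/r}$.
- Cohomology has complex coefficients unless others are shown.
- If a finite abelian group acts on a vector space or sheaf $E$, then $E_\chi$ is the part on which it acts by the character $\chi$.
- Identity components are taken in the sense of algebraic groups.

## 2. Covers Attached to Hyperplane Arrangements

### 2.1. Set up and statement of the theorem

Fix positive integers $n,m,r,i$ with $m\ge n+3$, $r\mid m$ and $i\le r/2$. Put $k=m/r$.

Let $B$ be the vector space of all $m$-tuples $\ell=(\ell_1,\dots,\ell_m)$ of linear forms on $\mathbb C^{n+1}$. Let $S\subset B$ be the open set of tuples in general position, meaning that any $n+1$ of the forms are independent. For $\ell\in S$, the equation
$$z^r=\ell_1(x)\cdots\ell_m(x)$$
defines a cyclic cover $X_\ell$ of $\mathbb P^n$ in the total space of $\mathcal O(k)$. Let $\sigma$ be its automorphism $z\mapsto\zeta z$.

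Up to projective equivalence, an ordered arrangement in general position has a unique representative $\ell$ of the following shape: $\ell_1,\dots,\ell_{n+1}$ are the coordinates, $\ell_{n+2}$ is their sum, and the remaining forms have first coefficient $1$. These tuples form the moduli space $\mathfrak M\subset S$, and the $X_\ell$ with $\ell\in\mathfrak M$ form the universal family.

Fix a base point in $\mathfrak M$ with fiber $X$, and put
$$V=H^n(X)_{(i)}=\{\alpha\in H^n(X):\sigma^*\alpha=\zeta^i\alpha\}.$$
Let $Q$ be the cup product pairing, and $H(\alpha,\beta)=\sqrt{-1}^{\,n}Q(\alpha,\bar\beta)$ the associated Hermitian form.

Let $V_{(i)}$ be the space of real classes in $V+\overline V$. If $r=2i$, it is a real form of $V$. If $r>2i$, we identify it with $V$ by $\alpha\mapsto\alpha+\bar\alpha$. Let $Mon_{(i)}$ be the real Zariski closure of the image of $\pi_1(\mathfrak M)$ in $GL(V_{(i)})$. Finally, set
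$$p_i=\sum_{j\text{ even}}\binom{m-ki-1}{n-j}\binom{ki-1}{j},\qquad q_i=\sum_{j\text{ odd}}\binom{m-ki-1}{n-j}\binom{ki-1}{j}.$$

**Theorem 2.1** (Xu). *Assume $mi\ge 2r$.*

1. *If $r=2i$, then $Mon^0_{(i)}$ is $Sp(V_{(i)},Q)$ for odd $n$, and $SO(V_{(i)},Q)$ for even $n$.*
2. *If $r>2i$, then $Mon^0_{(i)}=SU(V,H)\simeq SU(p_i,q_i)$.*

Theorem 1.1 is the case $r=2$.

### 2.2. The Kummer cover

The following standard lemma will be used twice.

**Lemma 2.2.** *Let $U\subset\mathbb P^e$ be the complement of a nonempty union of hyperplanes with normal crossings. Let $L$ be a rank one local system on $U$ with nontrivial monodromy around each hyperplane. Then $H^q_c(U,L)\to H^q(U,L)$ is an isomorphism for all $q$, and both groups vanish for $q\ne e$.*

*Proof.* Near a boundary point, $U$ is a product in which one factor is a punctured disc with nontrivial monodromy. The local cohomology groups vanish by the Künneth formula, so $\iota_!L=R\iota_*L$ for the inclusion $\iota:U\to\mathbb P^e$. This gives the isomorphism. Since $U$ is smooth and affine, $H^q$ vanishes for $q>e$ and $H^q_c$ vanishes for $q<e$. ∎

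Define a quasi-projective variety over the whole of $B$ by
$$\mathcal Y=\{(\ell,x,y)\in B\times(\mathbb C^{n+1}\setminus0)\times(\mathbb C^m\setminus 0):\ y_j^r=\ell_j(x)\text{ for all }j\}\big/\!\sim,$$
where $(\ell,x,y)\sim(\ell,c^rx,cy)$ for $c\in\mathbb C^*$. It is the pullback of the coordinatewise $r$-th power map of $\mathbb P^{m-1}$ along $(\ell,x)\mapsto[\ell_1(x):\dots:\ell_m(x)]$.

The group $A=\mu_r^m/\mu_r$ acts on $\mathcal Y$ by scaling the $y_j$. Since $r\mid m$, it has a character
$$\chi(\xi_1,\dots,\xi_m)=(\xi_1\cdots\xi_m)^i.$$

We use two open subsets of $\mathcal Y$. The first is the part $\mathcal Y_S$ lying over $S$. The second is the set $\mathcal Y^\circ$ where all $y_j$ are nonzero. It is an unramified $A$-cover of
$$\{(\ell,x)\in B\times\mathbb P^n:\ell_1(x)\cdots\ell_m(x)\neq0\}.$$
Write $Y$ and $Y^\circ$ for their fibers over the base point.

**Proposition 2.3.**

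1. *The morphism $\mathcal Y_S\to S$ is smooth and projective.*
2. *There are identifications $V=H^n(Y)_\chi$ and $\overline V=H^n(Y)_{\bar\chi}$ compatible with monodromy. The pairing $Q$ identifies $\overline V$ with $V^*$.*
3. *The restriction $H^n(Y)\to H^n(Y^\circ)$ is injective on $V$ and on $\overline V$.*

*Proof.* (1) The variety $\mathcal Y_S$ is finite over $S\times\mathbb P^n$. Near a point where $\ell_{j_0}(x)\ne0$, it is obtained by extracting $r$-th roots of the functions $\ell_j/\ell_{j_0}$, $j\ne j_0$. By general position, those that vanish at the point are part of a system of coordinates along the fibers. The others are units. Smoothness follows.

(2) Setting $z=y_1\cdots y_m$ exhibits each $X_\ell$ as the quotient of the fiber of $\mathcal Y_S$ by the subgroup $\{\xi_1\cdots\xi_m=1\}$ of $A$. The cohomology of a finite quotient is the invariant cohomology, which gives the identifications. The last assertion is Poincaré duality on $Y$.

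(3) Let $\pi:Y\to\mathbb P^n$ be the projection. The $j$-th factor of $\mu_r^m$ fixes every point over $\ell_j=0$, and $\chi$ is nontrivial on this factor. Hence $(\pi_*\mathbb C)_\chi$ is the extension by zero of a rank one local system $L$ on the complement $U$ of the arrangement, with nontrivial monodromy around each hyperplane. On $\chi$-parts, the restriction map is therefore $H^n_c(U,L)\to H^n(U,L)$, and Lemma 2.2 applies. Conjugation gives the assertion for $\overline V$. ∎

### 2.3. The signature

**Proposition 2.4.** *The space $V$ has dimension $\binom{m-2}{n}$, and $H$ has signature $(p_i,q_i)$ or $(q_i,p_i)$ on it. If $mi\ge2r$, then $H$ is indefinite on $V$.*

*Proof.* Since $S$ is connected, we may compute on any one fiber. View $\mathbb C^{n+1}$ as the space of polynomials in $t$ of degree at most $n$, and let $\ell_1,\dots,\ell_m$ be the evaluations at distinct numbers $t_1,\dots,t_m$.

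Let $C$ be the smooth projective curve $w^r=\prod_j(u-t_j)$. The formula
$$(u_a,w_a)_{a=1}^n\longmapsto\Big(\prod_a(u_a-t),\ \prod_aw_a\Big)$$
defines a finite morphism $C^n\to X_\ell$. Its general fiber is one orbit of $\ker(\mu_r^n\to\mu_r)\rtimes\mathfrak S_n$. As $X_\ell$ is normal, it is the quotient of $C^n$ by this group. The Künneth formula now identifies $V$ with $\wedge^nW$, where $W=H^1(C)_{(i)}$. It identifies $H$ with a nonzero real multiple of the form induced by the Hermitian form of $C$.

The forms $u^s\,du/w^b$, with $1\le b\le r-1$ and $0\le s\le kb-2$, are holomorphic and independent. Their number is the genus $(r-1)(m-2)/2$, so they form a basis of $H^{1,0}(C)$. Thus $W$ is spanned by those with $b=r-i$ and the conjugates of those with $b=i$. Its signature is $(m-ki-1,\ ki-1)$.

Taking wedge products of an orthogonal basis of $W$ gives the dimension and signature of $V$. If $ki\ge2$, this basis contains a positive vector and a negative vector. Since $n-1\le m-4$, we can wedge each of them with the same $n-1$ other basis vectors. The two products have opposite signs. ∎

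## 3. A Fourth Moment Estimate

Let $\Gamma$ be the image of $\pi_1(S)$ in $GL(V)$, and put
$$M=\dim\,(V\otimes V\otimes\overline V\otimes\overline V)^\Gamma=\dim \operatorname{End}_\Gamma(\operatorname{End}V).$$
This section proves the following estimate.

**Proposition 3.1.** *Assume $m\ge5$. Then $M\le 2$ if $r>2i$, and $M\le3$ if $r=2i$.*

### 3.1. Two theorems of Deligne

**Theorem 3.2** (Deligne). *Let $\mathcal P\to S$ be a smooth projective morphism to a smooth connected quasi-projective complex variety. Let $P$ be a fiber and $q\geq 0$.*

1. *Suppose that $\mathcal P$ is a dense Zariski open subset of a smooth quasi-projective variety $\mathcal P'$. Then every monodromy invariant class in $H^q(P)$ is the restriction of a class in $H^q(\mathcal P')$.*
2. *The Zariski closure of the monodromy group on $H^q(P)$ has semisimple identity component.*

Part (1) is [3, Théorème 4.1.1], applied to a smooth compactification of $\mathcal P'$. Part (2) is [3, Corollaire 4.2.9].

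### 3.2. Removing the general position condition

Consider the smooth variety
$$Z=\{(\ell,x_1,\dots,x_4)\in B\times(\mathbb P^n)^4:\ \ell_j(x_a)\ne0\text{ for all }j,a\}.$$
Here $\ell$ is not required to be in general position. The fourfold fiber product $\widetilde Z$ of $\mathcal Y^\circ$ over $B$ is an unramified $A^4$-cover of $Z$.

Put $\psi=(\chi,\chi,\bar\chi,\bar\chi)$. Let $\mathcal L$ be the $\psi$-part of the direct image of the constant sheaf under $\widetilde Z\to Z$. It is a rank one local system, and $H^q(\widetilde Z)_\psi=H^q(Z,\mathcal L)$.

**Lemma 3.3.** $M\le\dim H^{4n}(Z,\mathcal L)$.

*Proof.* Let $\mathcal P$ be the fourfold fiber product of $\mathcal Y_S$ over $S$. It is smooth and projective over $S$, with fiber $Y^4$. Both $\mathcal P$ and $\widetilde Z$ are smooth open subsets of the fourfold fiber product of $\mathcal Y$ over $B$. Their union $\mathcal P'$ is therefore smooth. It contains $\mathcal P$ as a dense open subset, because the part of $Z$ over $S$ is dense in $Z$.

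Regard $I=(V\otimes V\otimes\overline V\otimes\overline V)^\Gamma$ as a subspace of $H^{4n}(Y^4)_\psi$. By Theorem 3.2(1), every class in $I$ extends to $\mathcal P'$. Its restriction to $(Y^\circ)^4$ thus extends to $\widetilde Z$. Projecting to $\psi$-parts, we see that this restriction lies in the image of
$$H^{4n}(\widetilde Z)_\psi\longrightarrow H^{4n}\big((Y^\circ)^4\big).$$
By Proposition 2.3(3) and the Künneth formula, restriction to $(Y^\circ)^4$ is injective on $I$. The inequality follows. ∎

### 3.3. Configurations of four points

Let $\mathrm{pr}:Z\to(\mathbb P^n)^4$ be the projection. Fix $x=(x_1,\dots,x_4)$, choose vectors representing the four points, and put
$$F_x=\{\lambda\in(\mathbb C^{n+1})^*:\lambda(x_a)\ne0\text{ for }a=1,\dots,4\}.$$
Let $K_x$ be the rank one local system on $F_x$ spanned by the branches of
$$\left(\frac{\lambda(x_3)\lambda(x_4)}{\lambda(x_1)\lambda(x_2)}\right)^{i/r}.\tag{1}$$
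The function $(y_1\cdots y_m)^i$ transforms by $\chi$, so
$$\mathrm{pr}^{-1}(x)=F_x^{\,m},\qquad \mathcal L|_{\mathrm{pr}^{-1}(x)}\simeq K_x\boxtimes\dots\boxtimes K_x.\tag{2}$$

Every configuration $x$ is of one of five types:

- **(a)** some $x_a$ lies outside the linear span of the other three;
- **(b)** the points span a plane, and any three of them are independent;
- **(c)** the points lie on a line, and at least three of them are distinct;
- **(d)** there are two distinct points, each occurring twice;
- **(e)** all four points are equal.

Indeed, suppose that (a) fails. Then the span is at most a plane. If it is a plane, every triple spans it, and we have (b). If it is a line, we have (c) or (d). If it is a point, we have (e).

**Lemma 3.4.** *The group $H^q(F_x,K_x)$ vanishes for all $q$ in type (a), for $q<2$ in type (b), and for $q<1$ in type (c).*

*Proof.* (a) Choose linear coordinates so that $\lambda(x_a)$ is the first one and the other three evaluations involve only the remaining ones. Then $(F_x,K_x)$ splits off a factor $\mathbb C^*$ with monodromy $\zeta^{\pm i}\ne1$. This factor has no cohomology.

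(b) Evaluation at $x_1,x_2,x_3$ gives $F_x\simeq\mathbb C^{n-2}\times\mathbb C^*\times U$, where $U\subset\mathbb P^2$ is the complement of four lines in general position. The function (1) has degree zero, so $K_x$ is pulled back from $U$. Its monodromy around each of the four lines is $\zeta^{\pm i}$. By Lemma 2.2, the factor $U$ has cohomology only in degree $2$.

(c) Some point $x_a$ occurs only once. The monodromy around $\lambda(x_a)=0$ is then $\zeta^{\pm i}$, so $K_x$ has no nonzero global section. ∎

*Proof of Proposition 3.1.* Put $N=\dim B$, so that $\dim Z=N+4n$. Stratify $(\mathbb P^n)^4$ by prescribing the dimension of the span of every subset of the four points. Each stratum $T$ is locally closed and has a single type. Lemma 3.3, Poincaré duality and the exact sequences of cohomology with compact supports give
$$M\le\dim H_c^{2N+4n}(Z,\mathcal L^\vee)\le\sum_T\dim H_c^{2N+4n}(\mathrm{pr}^{-1}T,\mathcal L^\vee).\tag{3}$$

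Suppose that $H^q(F_x,K_x)=0$ for all $q<d$ and all $x\in T$. By (2) and the Künneth formula, $\mathcal L$ has no cohomology below degree $md$ on the fibers over $T$. These fibers are smooth of dimension $N$, so by duality $\mathcal L^\vee$ has no compactly supported cohomology on them above degree $2N-md$. The Leray spectral sequence with compact supports gives
$$H^q_c(\mathrm{pr}^{-1}T,\mathcal L^\vee)=0\qquad\text{for }q>2N-md+2\dim T.$$
Hence $T$ contributes nothing to (3) if
$$2\dim T-md<4n.\tag{4}$$

In type (a), any $d$ is allowed, so (4) holds. In types (b), (c) and (e), it holds by Lemma 3.4 and the following count.

| type | $\dim T$ at most | $d$ | (4) follows from |
|---|---|---|---|
| (b) | $3n+2$ | $2$ | $m>n+2$ |
| (c) | $2n+2$ | $1$ | $m>4$ |
| (e) | $n$ | $0$ | $n>0$ |

There remain the three strata of type (d), one for each way of pairing the four indices. For each of them, $\mathrm{pr}^{-1}T$ is smooth and connected of dimension $N+2n$. Its term in (3) is thus $\dim H^0(\mathrm{pr}^{-1}T,\mathcal L)\le1$. This proves $M\le3$.

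On the stratum $x_1=x_2\ne x_3=x_4$, the function (1) is $(\lambda(x_3)/\lambda(x_1))^{2i/r}$. If $r>2i$, it has nontrivial monodromy. This stratum then contributes nothing, and $M\le2$. ∎

## 4. Proof of the Main Result

### 4.1. Change of parameter space

Let $G$ be the real Zariski closure of $\Gamma$ in $GL(V_{(i)})$.

**Lemma 4.1.** $Mon^0_{(i)}=G^0$.

*Proof.* Consider the morphism
$$\mathfrak M\times GL_{n+1}(\mathbb C)\times(\mathbb C^*)^m\to S,\qquad(\ell,g,c)\mapsto(c_j^r\,\ell_j\circ g^{-1})_j.$$
It is a surjective morphism of smooth connected varieties, so its image on fundamental groups has finite index. The maps $(x,z)\mapsto(gx,c_1\cdots c_mz)$ commute with $\sigma$ and identify the family pulled back from $\mathfrak M$ with the family pulled back from $S$. Hence the image of $\pi_1(\mathfrak M)$ has finite index in $\Gamma$. ∎

### 4.2. Larsen's alternative

Let $G_{\max}$ be the symplectic, special orthogonal or special unitary group named in Theorem 2.1. Let $\mathfrak h\subset\operatorname{End}V$ be its complexified Lie algebra. Thus $\mathfrak h=\mathfrak{sl}(V)$ if $r>2i$, and $\mathfrak h$ consists of the operators that are skew-adjoint for $Q$ if $r=2i$.

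By Proposition 2.3 and Theorem 3.2(2), the group $G^0$ is semisimple. In particular it has determinant $1$ on $V$. It also preserves the cup product, so $G^0\subset G_{\max}$. Semisimplicity further implies that $\operatorname{End}V$ is a completely reducible $\Gamma$-module. The next argument is Larsen's (see [5, §1.1]).

**Lemma 4.2.** *If $m\ge5$, then $\mathfrak h$ is an irreducible $\Gamma$-module, and only scalars in $\operatorname{End}V$ commute with $\Gamma$.*

*Proof.* There is a decomposition of $\Gamma$-modules
$$\operatorname{End}V=\begin{cases}\mathbb C\oplus\mathfrak h,&r>2i,\\ \mathbb C\oplus\mathfrak h\oplus\mathfrak p,&r=2i,\end{cases}$$
where $\mathfrak p$ is the space of self-adjoint operators of trace zero. All summands are nonzero, since $\dim V=\binom{m-2}{n}\ge3$.

By Schur's lemma, $M$ is the sum of the squares of the multiplicities of the irreducible constituents of $\operatorname{End}V$. By Proposition 3.1, $M$ is at most the number of displayed summands. These summands are therefore irreducible and pairwise non-isomorphic. In particular, the trivial module occurs only once. ∎

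### 4.3. Proof of Theorem 2.1

The signature is given by Proposition 2.4. By Lemma 4.1, it remains to show that $G^0=G_{\max}$.

Let $m\ge5$. If $\Gamma$ were finite, it would preserve a positive definite Hermitian form on $V$. Since only scalars commute with $\Gamma$, the form $H$ would be a multiple of it. But $H$ is indefinite by Proposition 2.4. So $\Gamma$ is infinite.

It follows that $\operatorname{Lie}(G)\otimes\mathbb C$ is a nonzero $\Gamma$-submodule of $\mathfrak h$. By Lemma 4.2 it equals $\mathfrak h$. As $G_{\max}$ is a connected algebraic group, $G^0=G_{\max}$.

If $m=4$, the hypotheses force $n=1$ and $r=2i$. Then $V$ is the first cohomology of the elliptic curve $w^2=\ell_1\ell_2\ell_3\ell_4$, where $w=z^i$. This family contains the Legendre family, whose monodromy is infinite. Thus $G^0$ is a nontrivial connected semisimple subgroup of $G_{\max}=SL_2(\mathbb R)$, and the two groups are equal. ∎

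**Remark 4.1.** For $m\geq5$, the hypothesis $mi\ge2r$ served only to show that $\Gamma$ is infinite. The argument therefore also settles the one excluded case, $m=r$ and $i=1$, in which $H$ is definite.

If $m\ne4,6$, choose $i'$ prime to $m$ with $1<i'<m/2$. The representations for $1$ and $i'$ are Galois conjugate, so both have infinite image. Hence $Mon^0_{(1)}$ is the compact group $SU(V,H)$. If $m=4$ or $6$, then $V_{(1)}$ is defined over $\mathbb Q$. The group $\Gamma$ then preserves a lattice and a definite form, so it is finite.
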